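\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}

\title{HyperLogLog With No Logs Left:\\
Entropy Coding in Constant Time, and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A HyperLogLog sketch with $m$ registers has $O(m)$ bits of entropy. We study
how closely a lossless representation can approach this entropy while keeping
updates fast. For every $t\le(\log m)^{1/11}$ and every cardinality, we store
the sketch in its entropy plus $m/\log^t m$ bits, with $O(t)$ update time and
linear-time merging. The time bound holds in expectation for a representation
that depends only on the register values, and for each update with
overwhelming probability if a small buffer is added. We prove a matching
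cell-probe lower bound: any representation that depends only on the register
values and makes $t$ probes per update wastes $m/\log^{O(t)}m$ bits. For
arbitrary representations with register access, we prove a time lower bound
that is weaker by a factor of $\log\log m$. Both lower bounds hold on
ordinary random streams.
\end{abstract}

\section{Introduction}

HyperLogLog~\cite{FFGM} estimates the number $n$ of distinct elements in a
stream from an array of $m$ small registers. Updates take constant time,
repeated elements have no effect, and two sketches are merged by taking
maxima. The usual layout spends $\Theta(\log\log n)$ bits on each register,
although a register carries only about $2.83$ bits of entropy when
$n\gg m$~\cite{Lang,PW}. The HyperLogLogLog sketch of Karppa and
Pagh~\cite{KP} stores the same array in
$m\log\log\log m+O(m+\log\log n)$ bits, with amortized constant update time
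once $n/\log^2n>m^2$.

Let $M_n$ be the register array after $n$ distinct elements. No lossless
representation can be shorter on average than the entropy $\HH(M_n)$, up to
$O(\log m)$ bits. The excess over $\HH(M_n)$ is the \emph{redundancy}, and we
ask how small it can be for a given update time. A representation is
\emph{canonical} if its memory contents are determined by the register array
and the random seed. This is the natural requirement for a mergeable sketch,
since it makes a merged sketch bit-for-bit equal to a sequentially built one.

\paragraph{Our contribution}
We prove the following for words of $\Theta(\log m)$ bits.
\begin{enumerate}
\item For $1\le t\le(\log m)^{1/11}$ and every $n$, there is a canonical
representation with redundancy $m/\log^tm$ and expected update time $O(t)$
(Theorem~\ref{thm:upper}). With a buffer, each update takes $O(t)$ time with
probability $1-m^{-\omega(1)}$ (Theorem~\ref{thm:worst}).
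\item Every canonical representation with redundancy $R$ has amortized update
time $\Omega(\log(m/R)/\log\log m)$ (Theorem~\ref{thm:canon}). The optimal
canonical redundancy is therefore $m/\log^{\Theta(t)}m$ in the above range.
In constant time it can be $m/\mathrm{polylog}\,m$ for any polylogarithm, and
no less.
\item Every representation whose updates report whether they changed the
sketch needs amortized time $\Omega(\log(m/R)/(\log\log m)^2)$
(Theorem~\ref{thm:general}). This covers buffered and history-dependent
structures with register access, and shows that for them constant time forces
redundancy $m^{1-o(1)}$.
\end{enumerate}
We do not close the $\log\log m$ gap between the last two bounds, and we prove
no lower bound for structures that are neither canonical nor reporting. The
upper bound does not cover larger $t$. It is an asymptotic construction based
on lookup tables, and we make no claim about practical speed.

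\paragraph{Related work}
Lang~\cite{Lang} and Pettie and Wang~\cite{PW} studied entropy-coded
cardinality sketches, without constant-time updates. Kane, Nelson, and
Woodruff~\cite{KNW} obtained asymptotically optimal space and constant time
with a different sketch. Karppa's Huffman-Bucket Sketch~\cite{Karppa}
compresses HyperLogLog losslessly to $O(m+\log n)$ bits with amortized
constant update time. Jiang, Wang, and Yao~\cite{JWY} study the accuracy
attainable by mergeable sketches of fixed capacity.

The strongest earlier bounds for our problem come from general compressed
arrays. Following~\cite{JSS,GRRV}, Blelloch, Hu, Kuszmaul, Li, and
Zhou~\cite{BHKLZ} gave a constant-time dynamic array which, applied to the
registers, has redundancy $O(m\log\log m/\log m)$. Li, Liang, Yu, and
Zhou~\cite{LLYZa} reach redundancy $m/\mathrm{polylog}\,m$ over constant
alphabets, in $\mathrm{poly}(\log\log m)$ time. Our construction uses the
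spill-over encoding of trees due to P\u{a}tra\c{s}cu~\cite{Pat}. Its memory
layout is a randomized, high-degree counterpart of the adapters
of~\cite{LLYZa}. See also~\cite{KLZ} for canonical representations as a route
to small redundancy, and~\cite{ANS} for deamortization by queuing.

The closest lower bounds are those of Li, Liang, Yu, and Zhou~\cite{LLYZb} for
dictionaries over polynomial universes, including canonical ones, and their
consequence in~\cite{BHKLZ} for arrays over alphabets of up to polynomial
size. A register carries only $O(1)$ bits and our updates are random, so we
need a different source of hardness. We borrow three ideas: the near
order-independence of succinct structures~\cite{LLYZb}, the classification of
probes by time scale~\cite{PD}, and the publication of popular
cells~\cite{PV}. Our resampling step is akin to cell sampling~\cite{PTW}.

\paragraph{Organization}
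Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} describes and
analyzes the representation. Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $m$ is a sufficiently large power of two. An event
has \emph{overwhelming probability} if it fails with probability
$m^{-\omega(1)}$. We write $\HH$, $I$, and $D$ for entropy, mutual
information, and relative entropy. We use four standard facts.
\begin{enumerate}
\item[(F1)] If two arrays of length $m$ over an alphabet of size $m^{O(1)}$
can be coupled to differ in an expected $d$ positions, their entropies differ
by $O((d+1)\log m)$.
\item[(F2)] If $0\le B\le A$ are random integers with $\E A\le a$ and
$\E B\le b\le a$, then $\E\log\binom AB\le b\log(ea/b)$. This follows from
the concavity of $y\log(ex/y)$.
\item[(F3)] For distributions $P,Q$ and a bounded function $f$, we have
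$(\ln2)D(P\|Q)\ge\E_Pf-\ln\E_Qe^f$.
\item[(F4)] The moment generating function of a hypergeometric variable is at
most that of the corresponding binomial variable~\cite{Hoef}.
\end{enumerate}

\section{The Entropy-Coded Sketch}\label{sec:upper}

\subsection{Problem statement}

We must maintain the HyperLogLog registers exactly, supporting
\textsc{update}, \textsc{get} (read one register), \textsc{estimate}, and
\textsc{merge}. We use a word RAM with $\Theta(\log m)$-bit words. As
in~\cite{KP}, fully random hash functions are available, take constant time,
and are not charged for space. The stream is arbitrary but independent of the
hash functions. The \emph{size} of a structure is the length of the memory
prefix it uses, including lookup tables.

\subsection{HyperLogLog recap}

An element is hashed to a pair $(j,r)$. The register $j\in[m]$ is uniform, and
the \emph{rank} $r\ge1$ is independent with $\Pr[r>v]=2^{-v}$. The update sets
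$M[j]\gets\max\{M[j],r\}$, and all registers start at zero. The estimate is a
function of $\sum_j2^{-M[j]}$ and the number of zero registers. We cap ranks
at $m$, which corresponds to $m$-bit hash values. The cap is immaterial unless
$n$ is exponential in $m$, and it is the reason that no $\log\log n$ term
appears below.

In the \emph{Poisson model}, the number of distinct elements is Poisson with
mean $n=\lambda m$. The registers are then independent, with a common law
$p_\lambda$. Our first lemma is a variant of the tail bound in~\cite{KP}.

\begin{lemma}\label{lem:tails}
Suppose that $L\ge2$ registers receive exactly $\lambda L$ distinct elements,
or a Poisson number with this mean. Let
$\beta=\min\{m,\max\{0,\log\lambda\}\}$. For each of these registers and every
$x>0$,
\[
\Pr[M[j]<\beta-x]\le e^{-2^x},\qquad \Pr[M[j]>\beta+x]\le2^{1-x}.
\]
\end{lemma}
\begin{proof}
For an integer $0\le v<m$, the probability that $M[j]\le v$ is
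$(1-2^{-v}/L)^{\lambda L}$ or $e^{-\lambda2^{-v}}$. Both lie between
$1-\lambda2^{-v}$ and $e^{-\lambda2^{-v}}$.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $n\ge1$ and $\lambda=n/m$.
\begin{enumerate}
\item[(a)] $|\HH(M_n)-m\HH(p_\lambda)|=O(\sqrt m\log m)$.
\item[(b)] The probability of an event concerning a fixed set of $L$ registers
of $M_n$ exceeds its Poisson probability by a factor $O(1)$ if $L\le m/2$, and
by a factor $O(\sqrt n)$ if $L=m$.
\item[(c)] In the Poisson model, the sum of $\log(1/p_\lambda(M[j]))$ over
$L\ge\log^2m$ fixed registers is within $\sqrt L\log m$ of $L\HH(p_\lambda)$
with overwhelming probability.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The $i$th distinct element changes the sketch only if it has the strictly
largest rank in its register. This has probability at most
$\E[1/(1+\mathrm{Bin}(i-1,1/m))]\le m/i$. Let $N$ be Poisson with mean $n$.
Given $N$, the arrays $M_N$ and $M_n$ therefore differ in an expected
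$|N-n|\min\{1,2m/n\}$ positions at most. (If $N<n/2$, use the trivial bound
$\min\{|N-n|,m\}$.) As $\E|N-n|\le\sqrt n$, the average is $O(\sqrt m)$, and
(F1) applies.

(b) The probabilities that exactly $i$ elements reach the set in the two
models have ratio
$\Pr[\mathrm{Poi}(n-\lambda L)=n-i]/\Pr[\mathrm{Poi}(n)=n]$. Stirling's
formula gives both bounds.

(c) By Lemma~\ref{lem:tails}, $\sum_v\sqrt{p_\lambda(v)}=O(1)$ uniformly in
$\lambda$. The summands thus have a uniformly bounded exponential moment, and
Bernstein's inequality bounds the failure probability by
$e^{-\Omega(\log^2m)}$.
\end{proof}

\subsection{Encoding a group}

We will split the registers into groups and store their residues modulo a
small number $K$. Let $B$ be the largest power of two with $B^{10}\le\log m$.
Write $N(\phi)$ for the number of strings with histogram $\phi$.

\begin{lemma}\label{lem:group}
Let $1\le h\le B$, $L=B^h$, and $K=\lceil10\log L\rceil$. Given a random seed
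of $O(\log m)$ bits, each string in $\mathbb Z_K^L$ with histogram $\phi$ has
an encoding of $\log N(\phi)+O(\log m)$ bits that begins with $\phi$. For any
fixed string and operation, a symbol can be read or replaced in $O(h)$
expected time and $L^{O(1)}$ worst-case time. The whole string can be encoded
or decoded in $O(L)$ time. The lookup tables and scratch space take $m^{o(1)}$
bits, and the tables are built in $m^{o(1)}$ time.
\end{lemma}
\begin{proof}
Put $b=B^8$, $c=4B$, and $Q=B^3$. A \emph{digit} is a block of $b$ bits. A
histogram fits in one digit, and $4L\le2^b$. The seed consists of independent
uniform values $\sigma\in\{b,\dots,2b-1\}$ and
$o_1,\dots,o_h\in\{0,\dots,Q^h-1\}$.

\emph{The code.}
Build a $B$-ary tree of height $h$ over the symbols. A node with histogram
$\phi$ is represented by a \emph{spill} in $[\kappa(\phi)]$ and a \emph{tape}
of
\[
\ell(\phi)=\max\{0,\lfloor(\log N(\phi)-\sigma)/b\rfloor\}\le L
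\]
digits. Leaves have $\kappa=1$. A \emph{split} of $\phi$ is a possible tuple
$(\phi_1,\dots,\phi_B)$ of child histograms. Since
$\prod_iN(\phi_i)\le N(\phi)$, we have $\sum_i\ell(\phi_i)\le\ell(\phi)$. The
tape holds the tapes of the children, a \emph{head} of
$u=\min\{c,\ell(\phi)-\sum_i\ell(\phi_i)\}$ digits, and enough zero digits of
\emph{padding} to fill it. Set
\[
\kappa(\phi)=\Big\lceil\sum_{\text{splits}}2^{-bu}\prod_i\kappa(\phi_i)
\Big\rceil .
\]
By Kraft's inequality, there is a prefix code that gives each choice of a
split and child spills a first symbol in $[\kappa(\phi)]$ followed by exactly
$u$ digits. These are the node's spill and head. The head is written backwards
at the end of the tape. Thus $\phi$, the spill, and the last
$\min\{c,\ell(\phi)\}$ digits determine the split and the child spills.

We claim that a node whose subtree has $\nu$ internal nodes satisfies
\begin{equation}\label{eq:spill}
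\kappa(\phi)\le(1+2^{1-b})^\nu N(\phi)2^{-b\ell(\phi)} .
\end{equation}
As $\nu\le L$, this implies $\kappa(\phi)\le2^{\sigma+b+1}\le2^{3b}$. By
induction, the splits without padding contribute at most the right side
of~\eqref{eq:spill} with $\nu-1$ in place of $\nu$. If $\ell(\phi)=0$, there
is no padding and no rounding, and we are done. Otherwise, the splits with
padding have $u=c$ and contribute at most $2^{bB}2^{3bB}2^{-bc}=1$ in total.
Rounding adds at most $1$. Since $N(\phi)2^{-b\ell(\phi)}\ge2^b$ in this case,
\eqref{eq:spill} follows. The encoding consists of the root's histogram,
spill, and tape, and has the stated length.

\emph{The layout.}
At a node of height $d$, cut each child tape and the padding as follows. For a
tape of length $\ell$, let $x_0=\ell$ and $x_{h+1}=0$. For $1\le i\le h$, let
$x_i$ be the largest integer at most $\ell$ that is congruent to $-o_d$ modulo
$Q^i$, replaced by $0$ if negative. Piece $i$ consists of the positions
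$[x_{i+1},x_i)$ and has fewer than $Q^{i+1}$ digits. The node's tape lists all
pieces by decreasing $i$, breaking ties in a fixed order, and ends with the
head.

\emph{The tables.}
The position in the root tape of a given digit of a given node depends only on
the seed and on the tape lengths of the children of the node's ancestors,
together with their heads and padding. These data take $O(B^3\log B)$ bits.
One table lookup therefore locates a digit, and tells whether a run of at most
$c$ digits is contiguous in the root tape. Coding and decoding at a node are
lookups with keys of $O(Bb)=O(B^9)$ bits. All keys have $o(\log m)$ bits, and
$L=m^{o(1)}$, so the tables meet the stated bounds. Each level has at most
$L(\log K)/b\le L/h$ digits. Encoding or decoding everything, one digit and
one child at a time, thus takes $O(L)$ time.

\emph{Reading.}
Descend from the root, fetching the last (at most) $c$ digits of each node on
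the path. Two adjacent digits are separated at height $d$ only if a cut falls
between them. Their position in the child tape is independent of $o_d$, so
this has probability at most $1/Q$. The $c$ digits are therefore contiguous in
the root tape except with probability $ch/Q$. If they are contiguous, they are
fetched in $O(1)$ time, and otherwise in $O(c)$ time. The expected cost per
node is $O(1+c^2h/Q)=O(1)$.

\emph{Writing.}
Compute the new histograms, spills, and heads along the path, from the bottom
up. Each $\log N(\phi)$ changes by at most $\log L<b$. Hence each $\ell(\phi)$
changes by at most $1$, and it changes with probability $O((\log L)/b)$ over
$\sigma$. Call a node on the path \emph{disturbed} if its tape length, or that
of its child on the path, changes. An undisturbed node keeps its layout, and
we write its new head in $O(1)$ expected time as above.

At a disturbed node, the lengths of one child tape and of the padding change
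by at most $2$. Given $\sigma$, one of their cuts $x_i$ moves with probability
$O(Q^{-i})$. If $i$ is the largest index of a moved cut (or $0$ if none
moves), all pieces of larger index stay in place. The remaining suffix of the
tape has $O(BQ^{i+1})$ digits, so its expected length is $O(BQh)$.

We rewrite each position of this suffix in $O(h)$ time. Tracing it down the
new layout leads to a head on the path, to padding, or to a digit of an
off-path tape, which we read from its old location. All reads precede all
writes, and digits beyond the new end of the root tape are zeroed. Any other
position of the root tape traces to the same origin in both layouts, and is
already correct. The expected cost per node is
$O((\log L)BQh^2/b)=O((\log B)/B)$.
\end{proof}

\subsection{Asymptotic argument}

\begin{theorem}\label{thm:upper}
For every integer $1\le t\le(\log m)^{1/11}$, HyperLogLog has a canonical
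lossless representation with the following properties. After any stream with
$n$ distinct elements, its size is at most
\[
\HH(M_n)+m/\log^tm
\]
bits, both in expectation and with overwhelming probability. Each
\textsc{update} and \textsc{get} takes $O(t)$ expected time.
\textsc{Estimate}, \textsc{merge}, and conversion to and from the plain array
take $O(m)$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:group} with $h=22t+44\le B$, so that
$\log^{2t+4}m\le L=m^{o(1)}$. Split the registers into $m/L$ groups of size
$L$. Each group obtains an independent seed by hashing its index. The record
of a group contains, in order:
\begin{itemize}
\item its minimum register value $\mu$ and the length of the list below;
\item the encoding of its registers modulo $K$;
\item the list, sorted by index, of its registers with value at least
$\mu+K$, together with their values.
\end{itemize}
The records are interleaved: word $i$ of group $g$ is stored at address
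$i\,m/L+g$, after the tables and scratch space. Unused words are zero, and
scratch space is cleared after use. The representation is canonical.

\emph{Time.}
If the group's list is empty, the residue of a register determines its value
in $[\mu,\mu+K)$. An update of rank $r<\mu+K$ then reads one symbol, replaces
it if necessary, and looks up the new minimum from the histogram. This takes
$O(h)$ expected time, as does \textsc{get}. In all other cases, we decode and
re-encode the group in $O(L)$ time.

To bound the probability of the slow case, condition on the group to which
each element is hashed, and define $\beta$ from the load of the group in
question. The slow case requires a register below $\beta-K/2$, or a register
or new rank of at least $\beta+K/2$. (The rank of a repeated element is at
most its register.) By Lemma~\ref{lem:tails}, this has probability
$O(L2^{-K/2})=O(L^{-4})$. The expected time is thus $O(t)$, even under the
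conditioning. The remaining operations process one group at a time, in $O(L)$
time each.

\emph{Size.}
Consider one group in the Poisson model with $\lambda=n/m$, and let $\phi$ be
the histogram of its residues. Its register values have at least $N(\phi)$
distinct rearrangements, all equally likely. Hence
$\log N(\phi)\le\sum_j\log(1/p_\lambda(M[j]))$, which
Lemma~\ref{lem:poisson}(c) bounds by $L\HH(p_\lambda)+\sqrt L\log m$.

By Lemma~\ref{lem:tails}, $\mu\ge\beta-2\log\log m$ with overwhelming
probability. Each register independently reaches $\beta-2\log\log m+K$ with
probability at most $1/L$. So the list has at most $\log^2m$ entries with
overwhelming probability, and the record then has
$L\HH(p_\lambda)+O(\sqrt L\log m)$ bits.

By Lemma~\ref{lem:poisson}(b) and a union bound, the same holds for all groups
of $M_n$ at once. The total size is $m/L$ times the longest record, plus
$m^{o(1)}$. By Lemma~\ref{lem:poisson}(a), this is
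$\HH(M_n)+O(m/\log^{t+1}m)$. The size never exceeds $O(m\log m)$, so the bound
also holds in expectation.
\end{proof}

\subsection{Worst-case updates}

\begin{theorem}\label{thm:worst}
The representation can be modified so that each \textsc{update} takes $O(t)$
time with overwhelming probability. The size bound and the $O(m)$-time
operations are retained, but canonicity and fast \textsc{get} are given up.
\end{theorem}
\begin{proof}
Divide the stream into rounds of $q=\lceil m^{1/3}\rceil$ updates, and buffer
the pairs $(j,r)$ of each round. During the next round, run the following job
at a rate of $\Theta(t)$ steps per update. Use radix sort to delete, in $O(q)$
time, all but the first copy of each pair. Then apply the remaining pairs in
their original order. A job that is unfinished when the round ends is
completed on the spot. The other operations first complete all pending work,
which takes $qL^{O(1)}=O(m)$ time.

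With overwhelming probability, no group receives more than $\log m$ distinct
elements of a given round, since $qL/m\le m^{-1/2}$. Condition on an
assignment of elements to groups with this property. The amounts of work in
different groups are then independent, and each is at most
$L^{O(1)}\log m=m^{o(1)}$. Their sum has expectation $O(tq)$, by the previous
proof. By the Chernoff bound, the job finishes in time except with probability
$e^{-m^{\Omega(1)}}$. The buffers take $O(q\log m)$ bits. By (F1), a lag of
$2q$ updates changes the entropy by the same order.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Problem statement}

We use the cell-probe model with cells and addresses of $w\ge\log m$ bits. A
probe reads a cell and may overwrite it, and all other computation is free.
The updates are independent random pairs $(j,r)$, distributed as for distinct
elements. The structure has free access to a random seed and to the number of
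updates so far. Between updates, its only other state is its \emph{image}: the
cells $1,\dots,\ell$, all later cells being zero. The register array must be
recoverable from the image.

The structure has \emph{time} $t\ge1$ if the first $5m$ updates make at most
$tm$ probes in expectation. It has \emph{redundancy} $R\ge1$ if
$\E[w\ell]\le\HH(M_n)+R$ after $n$ updates, for all $n\le5m$. It is
\emph{reporting} if each update returns whether it changed its register.
Calling \textsc{get} before each update provides this bit.

Both theorems concern $\log(m/R)$ up to a constant factor. We may therefore
assume that $R$ is an integer with $\sqrt m\log^2m\le R\le m$, and that
$t\le\log m\le w$.

\subsection{Updates that erase information}

Without the cap, a register with law $p_\lambda$ is distributed as
$\max\{M-1,0\}$, where $M$ has law $p_{2\lambda}$. Hence
$\HH(p_4)>\HH(p_2)$. As $\HH(p_\lambda)$ is continuously differentiable, it is
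increasing on a fixed interval $\Lambda\subseteq[2,4]$. The cap changes these
entropies by only $2^{-\Omega(m)}$.

Choose $n$ uniformly with $n/m$ in the left half of $\Lambda$. From now on, we
condition all information quantities on $n$ and the seed, and average over
them. Any update at a fixed offset of at most $m$ from $n$ makes $O(t)$
expected probes.

Consider the $k$ updates following time $n$, where $R\le k=o(m)$. Let $X$ and
$X'$ be the images before and after them, with lengths $\ell$ and $\ell'$, and
let $M'=M_{n+k}$. Let $J$ be the set of registers that receive an update of
rank $1$ among these $k$. Put $Z=\{j\in J:M_n[j]=0\}$.

An update of rank $1$ erases the distinction between the values $0$ and $1$.
When $1$ is the likelier value, it erases more information than it reveals.

\begin{lemma}\label{lem:erase}
There is a constant $\gamma>0$ such that
$\HH(M',Z\mid J)\ge\HH(M')+\gamma k$.
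\end{lemma}
\begin{proof}
Replace both $n$ and $k$ by independent Poisson numbers of updates. By (F1),
this changes both sides by $O(\sqrt m\log m)=o(k)$, and it makes the registers
independent. Fix a register $j$, and let $J_j,Z_j$ indicate membership in
$J,Z$. Then $\theta=\Pr[J_j=1]=\Theta(k/m)$.

Let $P_i$ be the law of $M'[j]$ given $J_j=i$, and let $q_v=P_0(v)$. With
$\lambda=n/m$, we have $q_0=e^{-\lambda-k/(2m)}=\Omega(1)$ and
$q_1/q_0=e^{\lambda/2}-1\ge e-1$. The law $P_1$ arises from $P_0$ by moving
the mass at $0$ to $1$. Writing $q=q_0+q_1$, we get
\begin{align*}
I(M'[j];J_j)&\le\theta D(P_1\|P_0)=\theta q\log(q/q_1),\\
\HH(Z_j\mid M'[j],J_j)&\ge\theta\big(q_0\log(q/q_0)+q_1\log(q/q_1)\big).
\end{align*}
Subtracting gives
$\HH(M'[j],Z_j\mid J_j)-\HH(M'[j])\ge\theta q_0\log(q_1/q_0)=\Omega(k/m)$.
Now sum over $j$.
\end{proof}

Consequently, these updates cannot be carried out on their own cells without
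substantial outside help. Call a random variable $Y$ \emph{sufficient advice}
if a decoder who knows $J$ and $Y$ can adaptively read cells of $X$, and then
output $Z$ together with the contents in $X'$ of every cell it has read.

\begin{lemma}\label{lem:advice}
Sufficient advice satisfies $I(Y;M',Z\mid J)\ge\gamma k-O(R)$.
\end{lemma}
\begin{proof}
Let $\ell^+=\max\{\ell,\ell'\}$. Given $J$ and $Y$, describe $(M',Z)$ as
follows. Send $\ell^+$. Then send the contents in $X$ of the cells up to
$\ell^+$ that the decoder reads, in order of first reading. Finally, send the
contents in $X'$ of the other cells up to $\ell^+$. Each cell is sent once, so
$\HH(M',Z\mid J,Y)\le\E[w\ell^+]+O(\log m)$. By Lemma~\ref{lem:erase}, it
suffices to show that $\E[w\ell^+]\le\HH(M')+O(R)$.

Let $S=m\HH(p_{n/m})-2\sqrt m\log m$. For a fixed seed and time, at most
$2^{S+1}$ arrays have an image of at most $S$ bits. By
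Lemma~\ref{lem:poisson}(b,c), $w\ell>S$ with overwhelming probability. The
same holds for $\ell'$, by the choice of $\Lambda$. Therefore
\[
\E[w\ell^+]\le\E[w\ell]+\E[w\ell']-S+o(1)\le\HH(M')+O(R),
\]
where the last step uses Lemma~\ref{lem:poisson}(a).
\end{proof}

\subsection{Canonical representations}

\begin{theorem}\label{thm:canon}
Every canonical representation with time $t$ and redundancy $R$ satisfies
$t=\Omega(\log(m/R)/\log w)$. No operation other than \textsc{update} needs to
be fast.
\end{theorem}
\begin{proof}
Let $E=\lfloor\log(m/R)/(8\log w)\rfloor$. Suppose that $t\le\delta E$ for a
sufficiently small constant $\delta>0$. We construct advice that contradicts
Lemma~\ref{lem:advice}.

\emph{Choosing a scale.}
Number the updates relative to time $n$, and let $X_i$ be the image after
update $i$. Let $X_i^j$ be the image that results if $(j,1)$ is applied to
$X_i$, and let $P_i(j)$ be the set of cells probed in doing so. Throughout,
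$j$ is a uniform register independent of the stream. The \emph{load} of a cell
$c$ at time $i$ is $\Pr_j[c\in P_i(j)]$.

For $0\le e<E$, put $x=Rw^{8e}$, $s=xw^2$, $k=xw^5$, and $y=xw^8\le m$. A cell
of $P_i(j)$ is \emph{heavy} if its load exceeds $1/x$, \emph{light} if its
load is at most $1/y$, and \emph{middling} otherwise. It is \emph{fickle} if
$X_{i'}^j[c]$ is constant over $|i'-i|\le x$ but not over $|i'-i|\le y$.

A cell is middling for at most one $e$, and fickle for at most one $e$. At a
uniformly random time in $[2m,4m]$, the set of probed cells has expected size
$O(t)$. We can thus fix $e$ so that it contains $O(\delta)$ middling or fickle
cells in expectation. The laws of the times $n$, $n+s$, and $n+k$ are bounded
by a constant times this uniform law, so the bound holds at those times too.

Draw $s$ further independent uniform registers $j'$. Let $F$ consist of the
cells probed by updates $1,\dots,s$ and the cells in the sets
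$P_0(j')\cup P_s(j')$.

\emph{Four events.}
Each of the following fails with probability $O(\delta+1/w)$.
\begin{enumerate}
\item[(A)] None of $P_0(j)$, $P_s(j)$, $P_k(j)$ contains a middling or fickle
cell.
\item[(B)] All heavy cells of $P_0(j)$ and $P_s(j)$ are in $F$.
\item[(C)] Updates $1,\dots,k$ probe no light cell of $P_0(j)$ or $P_s(j)$.
\item[(D)] For $(a,b)\in\{(0,s),(0,k),(s,k)\}$ and every light cell $c$ of
$P_a(j)$, the value $X_i^j[c]$ is constant over $|i-b|\le x$.
\end{enumerate}
We have shown this for (A). For (B), a heavy cell escapes $F$ with probability
at most $(1-1/x)^s\le e^{-w^2}$. For (C), the updates probe $O(kt)$ cells in
expectation, independently of $j$. The failure probability is thus
$O(kt/y)=O(1/w^2)$.

For (D), take a position $i\in(a,b-x]$, and condition on its update being
$(j_i,1)$ for some $j_i$. Delete this update. The register $j_i$ and the
shortened stream are distributed like $j$ and the stream. The image at time
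$a$ is unchanged. By canonicity, for $i'\ge b-x$, the image $X_{i'}^{j_i}$ of
the shortened stream equals the image $X_{i'+1}$ of the full stream. So if (D)
fails for this pair $(a,b)$, a light cell of $P_a(j_i)$ lies in the set $W$ of
cells probed by the full stream's updates $b-x+2,\dots,b+x+1$.

The set $W$ is the same for all $i$, and $\E|W|=O(xt)$. As in (C), the light
cells of $P_a(j_i)$ avoid the sets $P_a(j_{i'})$ of all other such positions,
except with probability $O(kt/y)$. At most $|W|$ positions with this property
can have a light cell in $W$. The expected number of rank-$1$ positions in
$(a,b-x]$ is at least $(b-a)/3\ge s/3$. Hence (D) fails with probability
$O(xt/s+kt/y)=O(1/w)$.

\emph{Prediction.}
Assume (A)--(D), and let $c\in(P_0(j)\cup P_s(j))\setminus F$. Write
$z_i=X_i^j[c]$. We claim that
\begin{equation}\label{eq:predict}
z_k=\begin{cases}z_0&\text{if }z_0=z_s,\\ X_0[c]&\text{otherwise.}\end{cases}
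\end{equation}
By (A) and (B), $c$ is light in whichever of $P_0(j)$ and $P_s(j)$ contains
it. By (C), $X_i[c]=X_0[c]$ for $0\le i\le k$. In this range,
$z_i\ne X_0[c]$ therefore implies $c\in P_i(j)$.

If $z_k\ne X_0[c]$, then $c\in P_k(j)$. By (D) and (A), $z_i$ is constant over
$|i-k|\le y$. So $z_0=z_s=z_k$, and \eqref{eq:predict} holds. If $z_k=X_0[c]$,
then \eqref{eq:predict} can fail only if $z_0=z_s\ne X_0[c]$. In that case
$c\in P_0(j)\cap P_s(j)$. By (D) for $(0,s)$ and by (A), $z_i$ is constant
over $|i-s|\le y$. This gives $z_k=z_s$, a contradiction.

\emph{The advice.}
We apply Lemma~\ref{lem:advice} to the $k+1$ updates following time $n$. The
advice contains $F$ and its contents in $X_0$ and $X_s$, which takes
$O(stw)=O(k/w)$ expected bits. Outside $F$, the images $X_0$ and $X_s$ agree.
The decoder can thus simulate $(j,1)$ on both images, reading exactly the
cells $(P_0(j)\cup P_s(j))\setminus F$. It learns whether $M_n[j]=0$, since by
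canonicity this holds exactly when $X_0^j\ne X_0$. It also evaluates the right
side of~\eqref{eq:predict} for every cell it has read.

Call $j\in J$ \emph{good} if all these predictions agree with $X'$. If update
$i\in(s,k+1]$ is $(j,1)$, deleting it leaves $F$, $X_0$, and $X_s$ unchanged,
and $X'$ is the image $X_k^j$ of the shortened stream. By~\eqref{eq:predict},
the expected number of registers in $J$ that are not good is at most
$s+O(\delta+1/w)k=O(\delta k)$. The advice lists them and says which belong to
$Z$. By (F2), this takes $O(\delta\log(1/\delta)k)$ expected bits. The decoder
runs the simulations for the good registers only.

This advice is sufficient, and its entropy is below $\gamma k/2$ for small
$\delta$. Since $R=o(k)$, this contradicts Lemma~\ref{lem:advice}.
\end{proof}

\subsection{Arbitrary representations}

A general structure may postpone work, so we can no longer simulate single
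updates. We instead simulate whole batches, chosen so that they all need the
same small set of corrections.

\begin{theorem}\label{thm:general}
Every reporting representation with time $t$ and redundancy $R$ satisfies
$t=\Omega(\log(m/R)/\log^2w)$.
\end{theorem}
\begin{proof}
Let $E=\lfloor\log(m/R)/(4\log w)\rfloor-1$. Suppose that
$t\le\delta E/\log w$ for a sufficiently small constant $\delta>0$. For
$0\le e<E$, put $s=Rw^{4e+2}$ and $k=sw^2\le m/w^4$. The \emph{batch} consists
of the first $s$ of the $k$ updates following time $n$. A cell is
\emph{spoiled} if the batch probes it and its content just after the batch
differs from its content in $X'$.

\emph{Choosing a scale.}
A \emph{reuse} is a pair of consecutive probes to one cell, made by different
updates among the first $5m$. Its \emph{lag} is the distance between these
updates. There are at most $tm$ reuses in expectation. The intervals
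$(s/w^2,k]$ are disjoint for different $e$, so we can fix $e$ with at most
$tm/E$ expected reuses whose lag lies in this interval.

Every spoiled cell yields a reuse of lag below $k$ that starts in the batch
and ends after it. A reuse of lag $d$ can do so for at most $\min\{d,s\}$ of
the $\Theta(m)$ values of $n$. The expected number of spoiled cells is
therefore
\[
O(t/w^2+t/E)\,s=O(\delta s/\log w).
\]

\emph{Resampling the batch.}
Let $\Omega$ consist of $X$, the positions and values of the updates of rank
at least $2$ among the $k$, and the multiset of the remaining $k_1$ updates.
It determines $J$, $Z$, and $M'$. Label the rank-$1$ updates $1,\dots,k_1$ in
order of register, breaking ties at random. Let $V$ be the sequence of the $a$
labels in the batch. Given $\Omega$, it is uniform among the sequences of $a$
distinct labels.

Let $\Gamma$ be the set of spoiled cells on which $X$ and $X'$ differ. Let
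$\kappa$ be the relative entropy of the law of $V$ given $(\Omega,X',\Gamma)$
with respect to the uniform law. The space bound gives
$\HH(X'\mid M')\le R+O(\log m)$. The images $X$ and $X'$ differ in $O(tk)$
cells in expectation, and $tk/s\le w^3$. By (F2),
\begin{equation}\label{eq:kappa}
\E\kappa=I(V;X',\Gamma\mid\Omega)
\le\HH(X'\mid M')+\HH(\Gamma\mid X,X')=O(\delta s).
\end{equation}

For an integer constant $C$, let $g=Ck/s$. Draw $V_1,\dots,V_g$ independently
from the law of $V$ given $(\Omega,X',\Gamma)$. Each $V_i$, with the fixed
updates of higher rank, defines a batch that can be run from $X$. The tuple
$(\Omega,X',\Gamma,V_i)$ has the same law as $(\Omega,X',\Gamma,V)$. In
particular, the spoiled cells of batch $i$ on which $X$ and $X'$ differ are
exactly $\Gamma$.

\emph{Coverage.}
Fix $(\Omega,X',\Gamma)$ with $a\ge s/3$; this inequality holds with
overwhelming probability. Let $T$ be the set of labels that occur in $V$ with
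conditional probability at most $a/(2k_1)$, and let $\nu=|T|/k_1$. Apply (F3)
and (F4) with $f=-|V\cap T|$. This gives
\[
\kappa\ln2\ge-a\nu/2+a\nu(1-\exp(-1)),
\]
so $a\nu\le6\kappa$ and $|T|\le18\kappa k/s$. A label outside $T$ is missed by
all the $V_i$ with probability at most $(1-a/(2k_1))^g\le\exp(-C/6)$.
By~\eqref{eq:kappa}, the expected number of missed labels is at most
$(\exp(-C/6)+O(\delta))k$.

\emph{The advice.}
It has four parts.
\begin{enumerate}
\item The updates of rank at least $2$ in the batch, with their positions; the
set $\Gamma$, with its contents in $X'$; and, for each register hit more than
once by the $k$ updates, its index, its number of rank-$1$ updates, and
whether it is in $Z$. This takes $O(sw+(k^2/m)\log m)=o(k)$ expected bits.
Together with $J$, it determines $a$, $k_1$, and the register of each label.
\item The sequences $V_1,\dots,V_g$. They are independent given
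$(\Omega,X',\Gamma)$. Comparing their law with the product of uniform laws
shows that, given $J$ and part~1, their mutual information with
$(\Omega,X',\Gamma)$ is at most $g\,\E\kappa=O(C\delta k)$.
\item For each batch, the positions of its spoiled cells in the list of cells
it probes. By (F2) and $t\le w$, this takes $O(\delta s)$ expected bits per
batch, and $O(C\delta k)$ in total.
\item One bit for each missed label, saying whether its register is in $Z$.
\end{enumerate}

The decoder runs each of the $g$ batches separately, starting from $X$. If a
register is hit only once, the report of its update tells whether it is in
$Z$. Parts 1 and 4 cover all other registers of $J$. Now consider a cell
probed by some batch. If it is not spoiled, its content in $X'$ is its content
after that batch. If it is in $\Gamma$, that content is given in part~1.
Otherwise it is the same in $X'$ as in $X$. The advice is thus sufficient, and
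by the chain rule
\[
I(Y;M',Z\mid J)\le\big(\exp(-C/6)+O(C\delta)+o(1)\big)k .
\]
Choosing $C$ large and then $\delta$ small makes this less than $\gamma k/2$.
Since $R=o(k)$, this contradicts Lemma~\ref{lem:advice}.
\end{proof}

\end{document}
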